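\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{\mathcal{R}}
\def\Lop{\mathcal{L}}
\def\A{\mathcal{A}}

\begin{document}

\title{Stability bounds on galactic rotation curves in hybrid metric-Palatini gravity with an arbitrary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hybrid metric-Palatini gravity has been proposed as an explanation of the galactic rotation curves without dark matter. The existing predictions linearize the scalar field of the theory, which leaves open what a general function $f(\R)$ can achieve. In this work we answer this question for isolated galaxies with a static scalar field. We work at leading order in the weak field expansion of the metric, keep the scalar field fully nonlinear, and assume no symmetry and no sign or convexity of the potential. We show that linear stability alone confines the fifth force to an explicit ball in the space of square integrable vector fields, fixed by the baryon density and the maximal scalar coupling. For every ghost-free $f(\R)$, the mass-weighted mean square velocity of an exponential disk or a Plummer sphere is then less than $1.98$ times its Newtonian value, well below the ratios observed in low surface brightness galaxies. Outside the baryons, the averaged excess of the squared tangential velocity decays at least as fast as $r^{1/2-\sqrt2}\approx r^{-0.91}$, and this exponent is optimal. The lensing mass equals the baryonic mass up to a fraction of order $v^2/c^2$. Localized configurations that substantially violate the bounds are unstable on their light-crossing time. Hence no choice of $f(\R)$ allows a stable static scalar halo to replace dark matter. The results extend to metric $f(R)$ gravity and, for finite gradient energy, to the generalized hybrid theory $f(R,\R)$.
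\end{abstract}


\maketitle

%-----------------------------------------------------------------------
\section{Introduction}
%-----------------------------------------------------------------------

Gas in the outer parts of disk galaxies rotates much faster than the Newtonian attraction of the visible matter allows \cite{BT}. The discrepancy grows as the Newtonian acceleration decreases, and in low surface brightness (LSB) galaxies it is large at all radii \cite{RAR}. Weak lensing indicates that the circular velocity of isolated galaxies stays roughly constant for hundreds of kiloparsecs \cite{Mistele}. These facts are usually attributed to dark matter, but they have also motivated many modifications of general relativity.

One of these is hybrid metric-Palatini gravity \cite{Harko}, whose Lagrangian is the sum of the Ricci scalar and a function $f(\R)$ of the curvature of an independent connection. It is equivalent to a scalar-tensor theory with a free potential $V(\phi)$. Capozziello, Harko, Koivisto, Lobo and Olmo \cite{source} expanded this potential about a background value, computed the tangential velocity around a spherical galaxy, and argued from fits to four LSB galaxies that the scalar field can stand in for dark matter. Similar conclusions were drawn for clusters \cite{virial} and for elliptical galaxies \cite{Borka}; see also the reviews \cite{reviews}. The weak field limit of the generalized theory $f(R,\R)$ \cite{TB} has since been worked out, again at linear order, and contains two Yukawa terms \cite{RLO,MPB}.

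A linear analysis cannot settle the matter, because the potential may vary strongly over the tiny range of $\phi$ explored by a galaxy. Suitable nonlinear potentials do produce flat rotation curves, either through the self-gravity of the scalar field \cite{Matos} or through a fifth force, as in the symmetron model \cite{BCM}. The known obstructions are partial. Derrick's scaling argument \cite{Derrick} and its curved-space versions \cite{Carloni} are aimed at self-supported lumps of scalar field. Diez-Tejedor and Gonzalez-Morales \cite{DG} excluded static scalar halos that are spherical, have positive energy density, and have no direct coupling to matter. The theorems of Ref.~\cite{WHK} limit the range and the cosmological effects of screened chameleon fields. It is also known that a conformal coupling does not by itself deflect light \cite{BS,BCKM}. None of these results limits the rotation curve produced by a nonlinear field that is held in place by the baryons.

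Our purpose is to obtain such a limit for every potential and every shape of galaxy. We show that the stability of the scalar field bounds both its force and its self-gravity in terms of the baryon density and the scalar coupling. The main results are the inequality (\ref{ball}) for the fifth force, the inequalities (\ref{main1}) and (\ref{main2}) for the tangential velocity, and the numerical bound (\ref{ratio}).

Several of our tools come from the theory of stable solutions of $-\Delta u=F(u)$. The localized dilation used in Section~\ref{sec:force} is the test function of Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}. Section~\ref{sec:finite} applies to an exterior domain Cabr\'e's combination \cite{Cabre} of the Sternberg-Zumbrun inequality \cite{SZ} with a Hardy inequality on level sets; for a related finite-energy alternative see \cite{Hu}. For radial solutions without a source, the exponent $1/2-\sqrt2$ and its optimality are due to Villegas \cite{Villegas}. What is new here, to our knowledge, is the treatment of the baryonic source, which turns these methods into explicit bounds on observables.

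The plan is the following. Section~\ref{sec:eq} gives the field equations and their weak field form. Section~\ref{sec:stab} introduces the averaged velocities and the stability condition. The bounds are derived in Section~\ref{sec:main} and confronted with observations in Section~\ref{sec:tests}, and Section~\ref{sec:end} discusses their scope. Two appendices deal with optimality and with other theories. We use the signature $(-,+,+,+)$ and set $c=1$ except in numerical estimates.

%-----------------------------------------------------------------------
\section{Field equations of hybrid metric-Palatini gravity}\label{sec:eq}
%-----------------------------------------------------------------------

\subsection{Scalar-tensor representation in the Einstein frame}

With $\phi=df/d\R$ and $V=\phi\R-f$, the theory with Lagrangian $R+f(\R)$ has the action \cite{Harko}
\be\label{action}
S=\int\frac{d^4x\sqrt{-g}}{2\kappa^2}\Big[(1+\phi)R+\frac{3(\nabla\phi)^2}{2\phi}-V\Big]+S_m .
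\ee
We choose a reference value $\phi_0$, put $8\pi G=\kappa^2/(1+\phi_0)$, and write
\be
g_{\mu\nu}=e^{2a}\tilde g_{\mu\nu},\qquad a=-\frac12\ln\frac{1+\phi}{1+\phi_0}.
\ee
The kinetic term becomes $3(\tilde\nabla\phi)^2/[2\phi(1+\phi)^2]$. There are therefore two branches \cite{Bronnikov}, which we parametrize by
\begin{align}
\phi&=-\tanh^2(\sigma/\sqrt3), & \epsilon&=+1,\\
\phi&=\tan^2(\sigma/\sqrt3), & \epsilon&=-1 .
\end{align}
Defining $4\epsilon U(\sigma)=(1+\phi_0)V/(1+\phi)^2$, we obtain
\be\label{EF}
S=\int\frac{d^4x\sqrt{-\tilde g}}{16\pi G}\Big[\tilde R-2\epsilon(\tilde\nabla\sigma)^2-4\epsilon U\Big]+S_m .
\ee
The branch $-1<\phi\le0$ is ghost-free. On the branch $\phi>0$ the scalar is a ghost, but we include it because it is the one used in the fits of Ref.~\cite{source}.

The field equations are
\begin{align}
\tilde R_{\mu\nu}&=8\pi G\Big(\tilde T_{\mu\nu}-\frac{\tilde T}{2}\tilde g_{\mu\nu}\Big)
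+2\epsilon\big(\partial_\mu\sigma\partial_\nu\sigma+U\tilde g_{\mu\nu}\big),\label{Ein}\\
\tilde\Box\sigma&=U_\sigma-4\pi G\epsilon\,a_\sigma\tilde T ,
\end{align}
where a subscript $\sigma$ denotes a derivative. On both branches $a_\sigma^2=|\phi|/3$. If $\phi_m$ is the supremum of $|\phi|$ over the configuration, the maximal coupling is
\be\label{beta}
\beta\equiv\sup a_\sigma^2=\frac{\phi_m}{3}.
\ee
In particular, $\beta\le1/3$ for every ghost-free model.

\subsection{Weak field limit with a nonlinear scalar field}

We take the metric to be nearly flat, with $\tilde g_{00}=-(1+2\tilde\Phi)$ and $|a|\ll1$, and the baryons to be nonrelativistic, with density $\rho$. We do not expand $U$. At leading order,
\be\label{wave}
-\partial_t^2\sigma+\Delta\sigma=U_\sigma+4\pi G\epsilon\,a_\sigma\rho .
\ee
Static configurations obey
\begin{align}
\Delta\sigma&=U_\sigma+4\pi G\epsilon\,a_\sigma\rho,\label{KG}\\
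\Delta\tilde\Phi&=4\pi G\rho-2\epsilon U .\label{Poisson}
\end{align}
Matter follows the geodesics of $g_{\mu\nu}$, so it moves in the potential
\be
\Phi=\tilde\Phi+a .
\ee
The scalar field thus acts in two ways: through the fifth force $-\nabla a$, and through its self-gravity, the last term of Eq.~(\ref{Poisson}).

As a check, linearizing about a minimum of $U$ with scalar mass $m$ gives, for a point mass $M_B$,
\be\label{Yuk}
v_{tg}^2=\frac{GM_B}{r}\Big[1-\frac{\phi_0}{3}(1+mr)e^{-mr}\Big],
\ee
in agreement with the potential found in \cite{Harko}. The fits of Ref.~\cite{source} use a correction enhanced by a parameter $\alpha_0=1-V_\phi(\phi_0)/2m^2$, which is set to $50$. This parameter is not free. A constant background with $\phi_0\ne0$ requires $U_\sigma=0$, that is, $V_\phi=2V/(1+\phi_0)=4\Lambda$, where $\Lambda=2\epsilon U$ is the cosmological constant. For the range $m^{-1}=20$~kpc adopted there, the observed $\Lambda$ gives $|\alpha_0-1|\approx10^{-10}$. Any effect beyond Eq.~(\ref{Yuk}) must therefore be nonlinear.

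From now on $U$ is an arbitrary $C^2$ function, $\rho$ is smooth and vanishes for $r=|\bm x|\ge R_B$, and $\sigma$ is a classical solution of Eq.~(\ref{KG}) on $\mathbb R^3$ with finite $\beta$. We assume that the galaxy is isolated, so that there is no external tidal field, and that
\be\label{weak}
\int_{r<L}|\nabla\sigma|^2=O(L)\qquad(L\to\infty).
\ee
Integrals without a measure are taken with $d^3x$. Condition (\ref{weak}) is part of the weak field assumption: the left-hand side is $8\pi G$ times the gradient energy inside the radius $L$, whose Schwarzschild radius must be small compared with $L$. It allows logarithmic halos, $|\nabla\sigma|\sim1/r$, of any flattening.

%-----------------------------------------------------------------------
\section{Circular orbits and stable scalar configurations around galaxies}\label{sec:stab}
%-----------------------------------------------------------------------

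\subsection{Averaged tangential velocity}

We use the notation
\be
D=\bm x\cdot\nabla,\quad (u_1,u_2)=\int\nabla u_1\cdot\nabla u_2,\quad \|u\|^2=(u,u).
\ee
Circular orbits in the plane of an axisymmetric galaxy have $v_{tg}^2=D\Phi$. Let $w\ge0$ be a compactly supported tracer distribution of unit integral. It may be a smooth volume density, or a smooth surface density on a plane through the origin. We define
\be\label{avg}
\langle v^2\rangle_w=\int w\,D\Phi,\qquad \langle v_N^2\rangle_w=\int w\,D\Phi_N ,
\ee
where $\Phi_N$ is the Newtonian potential of the baryons, $\Delta\Phi_N=4\pi G\rho$. For a planar tracer, $\langle v^2\rangle_w$ is a weighted mean of the squared rotation curve. For a stationary stellar population of any shape, it is the mean square speed, by the virial theorem \cite{BT}.

Let $\psi_w$ be the decaying solution of
\be\label{psi}
\Delta\psi_w=(D+3)w=\nabla\cdot(\bm x w).
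\ee
For any $u$ with $\|u\|<\infty$, two integrations by parts give
\be\label{dual}
\int w\,Du=-\int u\,\Delta\psi_w=(u,\psi_w).
\ee
There is no boundary term. Indeed, the source in Eq.~(\ref{psi}) has zero integral, so $\nabla\psi_w=O(r^{-3})$, while $\|u\|<\infty$ implies that the mean of $|u|$ over large spheres is bounded.

\subsection{Stability of the scalar field}

By Eq.~(\ref{wave}), a small perturbation $\zeta$ of $\sigma$ obeys $\partial_t^2\zeta=-\Lop\zeta$, where
\be
\Lop=-\Delta+m^2(\bm x),\qquad m^2=U_{\sigma\sigma}+4\pi G\epsilon\,a_{\sigma\sigma}\rho .
\ee
On either branch, the absence of exponentially growing modes requires
\be\label{Q}
Q[\zeta]\equiv\int\big(|\nabla\zeta|^2+m^2\zeta^2\big)\ge0
\ee
for all Lipschitz $\zeta$ of compact support. We call $\sigma$ \emph{stable} if this holds. Note that $m^2$ is allowed to be negative.

The metric and the baryons are unperturbed in Eq.~(\ref{Q}), as is appropriate at this order. The back-reaction of the metric carries an extra power of the weak field parameter. The baryons move by a fraction $v/c$ of the size of the system during one light-crossing time, which, as we show in Section~\ref{sec:life}, is the time scale of the relevant instabilities.

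Let $\eta(r)$ be a radial Lipschitz function of compact support. For any sufficiently regular $\xi$, integration by parts gives
\be\label{cut}
Q[\eta\xi]=\int\big(\eta'^2\xi^2+\eta^2\xi\,\Lop\xi\big),
\ee
where a prime denotes $d/dr$. We shall take $\xi$ to be a first derivative of $\sigma$. This is legitimate because the right-hand side of Eq.~(\ref{KG}) is $C^1$, so that the third derivatives of $\sigma$ are locally square integrable. We write
\be
p=\frac{r\eta'}{\eta},\qquad |\nabla\sigma|^2=\sigma_r^2+|\nabla_\perp\sigma|^2 ,
\ee
with $\sigma_r=\partial_r\sigma$. Only the bounded combination $p\eta=r\eta'$ will appear.

\subsection{Finiteness of the gradient energy}\label{sec:finite}

We first show that stability excludes logarithmic halos. In this subsection $\eta$ vanishes for $r\le R_B$.

Outside the baryons, the derivatives $\sigma_i=\partial_i\sigma$ satisfy $\Lop\sigma_i=0$. Equation (\ref{cut}), with $r\eta$ in place of $\eta$, then gives $\sum_iQ[r\eta\sigma_i]=\int(1+p)^2\eta^2|\nabla\sigma|^2$. From the definition of $Q$ we also have
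\be
\sum_iQ[r\eta\sigma_i]-Q\big[r\eta|\nabla\sigma|\big]=\int r^2\eta^2\A^2,
\ee
where $\A^2=\sigma_{ij}\sigma_{ij}-\big|\nabla|\nabla\sigma|\big|^2\ge0$. Stability thus implies the Sternberg-Zumbrun inequality
\be\label{SZ}
\int r^2\eta^2\A^2\le\int(1+p)^2\eta^2|\nabla\sigma|^2 .
\ee

Following \cite{Cabre}, we now bound the left-hand side from below. Consider the vector
\be
Z_i=\partial_j\big(|\nabla\sigma|^2\delta_{ij}-\sigma_i\sigma_j\big)=\sigma_{ij}\sigma_j-\sigma_i\Delta\sigma .
\ee
Multiplying by $\eta^2x_i$ and integrating by parts, we find
\be\label{Zint}
-\int\eta^2\,\bm x\cdot\bm Z=2\int\eta^2\big[\sigma_r^2+(1+p)|\nabla_\perp\sigma|^2\big].
\ee
Where $\nabla\sigma=0$ we have $\bm Z=0$. At any other point we align the third axis with $\nabla\sigma$, so that
\begin{align}
\bm Z&=|\nabla\sigma|\,(\sigma_{13},\,\sigma_{23},\,-\sigma_{11}-\sigma_{22}),\nonumber\\
\A^2&=\sigma_{11}^2+\sigma_{22}^2+2\sigma_{12}^2+\sigma_{13}^2+\sigma_{23}^2,
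\end{align}
and $\sigma_r=|\nabla\sigma|x_3/r$. The Cauchy-Schwarz inequality gives
\begin{align}
|\bm x\cdot\bm Z|&\le r\A\,\big(2\sigma_r^2+|\nabla_\perp\sigma|^2\big)^{1/2}\nonumber\\
&\le r^2\A^2+\tfrac12\sigma_r^2+\tfrac14|\nabla_\perp\sigma|^2 .
\end{align}
Inserting this in Eq.~(\ref{Zint}) and using Eq.~(\ref{SZ}), we arrive at
\be\label{ext}
\int\eta^2\Big\{\big[\tfrac32-(1+p)^2\big]\sigma_r^2+\big[\tfrac34-p^2\big]|\nabla_\perp\sigma|^2\Big\}\le0 .
\ee

Both coefficients are at least $1/2$ for $p=0$, and both are positive for $p=-3/4$. We let $\eta$ rise linearly from $0$ to $1$ on $[R_B,2R_B]$, equal $1$ up to a radius $r_1$, equal $(r_1/r)^{3/4}$ on $[r_1,L]$, and fall linearly to zero on $[L,2L]$. Then, with a numerical constant $C$,
\begin{align}
\int_{2R_B<r<r_1}|\nabla\sigma|^2\le{}& C\int_{r<2R_B}|\nabla\sigma|^2\nonumber\\
&+C\Big(\frac{r_1}{L}\Big)^{3/2}\int_{r<2L}|\nabla\sigma|^2 .
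\end{align}
The last term vanishes as $L\to\infty$, by Eq.~(\ref{weak}). Letting $r_1\to\infty$, we conclude that every stable configuration has
\be\label{K}
K\equiv\int|\nabla\sigma|^2<\infty .
\ee

%-----------------------------------------------------------------------
\section{Galactic geometry and bounds on the tangential velocity}\label{sec:main}
%-----------------------------------------------------------------------

\subsection{The fifth force}\label{sec:force}

We now test stability against the dilation $\xi=D\sigma$. Applying $D$ to Eq.~(\ref{KG}) and using $\Delta D=(D+2)\Delta$, we obtain
\be\label{Lxi}
\Lop\xi=-2\Delta\sigma-4\pi G\epsilon\,a_\sigma D\rho .
\ee
The potential does not appear on the right-hand side. We also need the identity
\be\label{Poh}
2\xi\Delta\sigma=|\nabla\sigma|^2+\nabla\cdot\big(2\xi\nabla\sigma-\bm x|\nabla\sigma|^2\big),
\ee
which gives
\be
2\int\eta^2\xi\Delta\sigma=\int\eta^2\big[(1-2p)\sigma_r^2+(1+2p)|\nabla_\perp\sigma|^2\big].
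\ee
Since $\eta'^2\xi^2=p^2\eta^2\sigma_r^2$ and $a_\sigma\xi=Da$, Eq.~(\ref{cut}) becomes
\begin{align}
Q[\eta\xi]={}&-4\pi G\epsilon\int\eta^2\,Da\,D\rho\nonumber\\
&-\int\eta^2\big[2-(1+p)^2\big]\sigma_r^2\nonumber\\
&-\int\eta^2(1+2p)|\nabla_\perp\sigma|^2 .\label{master}
\end{align}
For $p=0$ the last two terms are negative, which is Derrick's instability. Only the first term, the pinning of the field by the baryons, can compensate for them.

To evaluate the pinning term we introduce the function
\be\label{chi}
\chi=(2-D)(D+1)\Phi_N=2\Phi_N-r^2\partial_r^2\Phi_N ,
\ee
which depends on the baryons alone. It satisfies
\be\label{Dchi}
\Delta\chi=-4\pi G\,(D+3)D\rho .
\ee
Because $\|a\|^2\le\beta K<\infty$, we may integrate by parts as in Eq.~(\ref{dual}), with the result
\be\label{pin}
-4\pi G\int Da\,D\rho=-\int a\,\Delta\chi=(a,\chi).
\ee
This form stays finite in the limit of an infinitely thin disk.

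Let $r_1\ge R_B$. We choose $\eta=1$ for $r\le R_B$ and $\eta=(r/R_B)^{\sqrt2-1}$ on $[R_B,r_1]$. We then keep $\eta$ constant on $[r_1,L]$ and let it fall linearly to zero on $[L,2L]$. On $[R_B,r_1]$ we have $2-(1+p)^2=0$ and $1+2p>0$. The contribution of $[L,2L]$ to Eq.~(\ref{master}) tends to zero as $L\to\infty$, by Eq.~(\ref{K}). Hence $Q\ge0$ implies
\be\label{weighted}
\int_{r<R_B}|\nabla\sigma|^2+\Big(\frac{r_1}{R_B}\Big)^{2\sqrt2-2}\int_{r>r_1}|\nabla\sigma|^2\le\epsilon\,(a,\chi).
\ee
For $r_1=R_B$ the left-hand side is $K$, while the right-hand side is at most $\sqrt{\beta K}\,\|\chi\|$. Therefore
\be\label{Kbound}
K\le\epsilon\,(a,\chi)\le\beta\|\chi\|^2 ,
\ee
and, returning to Eq.~(\ref{weighted}),
\be\label{tail}
\int_{r>r_1}|\nabla a|^2\le\beta^2\|\chi\|^2\Big(\frac{R_B}{r_1}\Big)^{2\sqrt2-2}.
\ee

Finally, $\|a\|^2\le\beta K\le\epsilon\beta\,(a,\chi)$. Completing the square, we find that \emph{for any potential and any baryon distribution, the fifth force of a stable configuration satisfies}
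\be\label{ball}
\Big\|a-\frac{\epsilon\beta}{2}\chi\Big\|\le\frac{\beta}{2}\|\chi\| .
\ee
In other words, $\nabla a$ lies in the ball of $L^2(\mathbb R^3)$ whose diameter joins $0$ to $\epsilon\beta\nabla\chi$. Appendix~\ref{app:opt} gives a configuration that reaches the boundary of this ball.

\subsection{Self-gravity of the scalar field}

It remains to solve Eq.~(\ref{Poisson}), which contains the unknown potential. We eliminate $U$ by multiplying Eq.~(\ref{KG}) by $\sigma_i$, which gives the force balance
\be\label{bal}
\partial_iU=\partial_j(\sigma_i\sigma_j)-\tfrac12\partial_i|\nabla\sigma|^2-4\pi G\epsilon\rho\,\partial_ia .
\ee
With $d=|\bm x-\bm y|$ and $\bm n=(\bm x-\bm y)/d$, we define
\be\label{PhiS}
\Phi_S(\bm x)=-\int d^3y\Big[\frac{\epsilon}{4\pi}\frac{(\bm n\cdot\nabla\sigma)^2}{d}+G\rho\,\bm n\cdot\nabla a\Big],
\ee
where $\sigma$, $\rho$ and $a$ are evaluated at $\bm y$. The integral converges because $K$ is finite.

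From $n_i=\partial_id$, $n_in_j/d=\delta_{ij}/d-\partial_i\partial_jd$ and $\Delta^2d=-8\pi\delta^3(\bm x-\bm y)$, we obtain
\be
\Delta^2\Phi_S=\epsilon\Delta|\nabla\sigma|^2-2\epsilon\,\partial_i\partial_j(\sigma_i\sigma_j)+8\pi G\,\nabla\cdot(\rho\nabla a).
\ee
By Eq.~(\ref{bal}) the right-hand side is $-2\epsilon\Delta U$, so $H=\Delta\Phi_S+2\epsilon U$ is harmonic. Now smooth $\nabla H$ with a radial bump function of unit integral, an operation that leaves harmonic functions unchanged. By Eqs.~(\ref{bal}) and (\ref{PhiS}), the result is a sum of convolutions of the integrable functions $\sigma_i\sigma_j$ and $\rho\nabla a$ with bounded kernels that vanish at infinity. Thus $\nabla H\to0$ at infinity, and Liouville's theorem shows that $H$ is a constant $\Lambda$. The potential of an isolated galaxy is therefore
\be\label{total}
\Phi=\Phi_N+a+\Phi_S-\frac{\Lambda r^2}{6}+\text{const}.
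\ee
Here $\Lambda$ is the asymptotic mean value of $2\epsilon U$, that is, the cosmological constant. It is negligible on galactic scales, and we drop it.

To bound the effect of $\Phi_S$, we define the length $\lambda_w$ by
\be
\frac1{\lambda_w}=\sup_{\bm y}\int d^3x\,\frac{w+|(D+3)w|}{|\bm x-\bm y|}.
\ee
In $\int wD\Phi_S$ we treat the two terms of Eq.~(\ref{PhiS}) separately. In the first we move $D$ onto $w$, which gives at most $K/4\pi\lambda_w$ in absolute value. In the second we use $D\bm n=\bm x_\perp/d=\bm y_\perp/d$, where $\perp$ here denotes the part orthogonal to $\bm n$. This gives at most $(G/\lambda_w)\int r\rho|\nabla a|$. Since $K\le\beta\|\chi\|^2$ and $\|a\|\le\beta\|\chi\|$, we find
\be\label{Sbound}
\Big|\int w\,D\Phi_S\Big|\le\frac{GM_S}{\lambda_w},
\ee
where
\be\label{MS}
M_S=\beta\|\chi\|\Big[\frac{\|\chi\|}{4\pi G}+\Big(\int r^2\rho^2\Big)^{1/2}\Big].
\ee
The mass $M_S$ is quadratic in $\rho$. For a galaxy of baryonic mass $M_B$ and of realistic thickness, $M_S/M_B\sim\beta v_N^2/c^2\lesssim10^{-6}$. The self-gravity of a stable static scalar field is thus only a post-Newtonian effect, whatever the sign of $U$.

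\subsection{Tangential velocity of test particles}

By Eq.~(\ref{dual}), the fifth force contributes $(a,\psi_w)$ to $\langle v^2\rangle_w$. Combining Eqs.~(\ref{ball}), (\ref{total}) and (\ref{Sbound}), we conclude that \emph{for every $f(\R)$, every stable configuration and every tracer,}
\begin{multline}\label{main1}
\Big|\langle v^2\rangle_w-\langle v_N^2\rangle_w-\frac{\epsilon\phi_m}{6}(\chi,\psi_w)\Big|\\
\le\frac{\phi_m}{6}\|\chi\|\,\|\psi_w\|+\frac{GM_S}{\lambda_w}.
\end{multline}
Apart from the branch $\epsilon$ and the number $\phi_m$, which is at most $1$ in the ghost-free theory, every term of the bound follows from the observed distributions of the baryons and of the tracer.

For a tracer supported in $r\ge r_1\ge R_B$ we can say more. We replace $a$ inside the sphere $r=r_1$ by its reflection $a(r_1^2\bm x/r^2)$, which does not change $\int wDa$. The new function $\bar a$ satisfies
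\be
\|\bar a\|^2=\int_{r>r_1}\Big(1+\frac{r_1^2}{r^2}\Big)|\nabla a|^2\le2\int_{r>r_1}|\nabla a|^2 .
\ee
Equations (\ref{dual}), (\ref{tail}) and (\ref{Sbound}) then give
\begin{multline}\label{main2}
\big|\langle v^2\rangle_w-\langle v_N^2\rangle_w\big|\\
\le\frac{\sqrt2\,\phi_m}{3}\|\chi\|\,\|\psi_w\|\Big(\frac{R_B}{r_1}\Big)^{\sqrt2-1}+\frac{GM_S}{\lambda_w}.
\end{multline}
Take a weight of fixed shape on the annulus $r_1\le r\le2r_1$ of the galactic plane. By scaling, $\|\psi_w\|\propto r_1^{-1/2}$ and $\lambda_w\propto r_1$, so that
\be\label{decay}
\langle v^2\rangle_w=O\big(r_1^{1/2-\sqrt2}\big).
\ee
Hence \emph{the root mean square tangential velocity falls at least as fast as $r^{-0.457}$}, which is close to the Keplerian law $r^{-1/2}$. No stable configuration has an asymptotically flat rotation curve. The exponent is attained by an example given in Appendix~\ref{app:opt}.

\subsection{Lifetime of configurations that violate the bounds}\label{sec:life}

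A very slow instability would be harmless, so we also bound the growth rate. Consider a static solution, not assumed stable, with finite $K>0$ and with a finite size $\ell$ defined by $\ell^2K=\int r^2\sigma_r^2$. Let $-\Gamma^2$ be the bottom of the spectrum of $\Lop$. Letting $\eta\to1$ in Eq.~(\ref{master}), the Rayleigh principle gives
\be
\Gamma^2\ge\frac1{\ell^2}\Big[1-\frac{\epsilon\,(a,\chi)}{K}\Big].
\ee

Suppose that the fifth force term $(a,\psi_w)$ exceeds $N$ times its upper bound $\frac\beta2[\epsilon(\chi,\psi_w)+\|\chi\|\|\psi_w\|]$, for some $N>1$. Then $\epsilon(a,\chi)\le K/N$. Otherwise we would have $\|a\|^2\le\beta K<N\epsilon\beta(a,\chi)$, so Eq.~(\ref{ball}) would hold with $N\beta$ in place of $\beta$, a contradiction. The same conclusion follows from $|(a,\chi)|\le\sqrt{\beta K}\|\chi\|$ if $K\ge N^2\beta\|\chi\|^2$, which covers halos with appreciable self-gravity. In both cases
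\be\label{rate}
\Gamma\ge\frac c\ell\sqrt{1-\frac1N}\,.
\ee
For $N\ge2$ and $\ell=100$~kpc, the $e$-folding time is less than $5\times10^5$ years, far shorter than an orbital period.

%-----------------------------------------------------------------------
\section{Astrophysical tests at the galactic level}\label{sec:tests}
%-----------------------------------------------------------------------

We now evaluate the bounds for two standard galaxy models. Both are limits of smooth truncated densities, along which the scalar products below converge. We omit the post-Newtonian term $GM_S/\lambda_w$.

\subsection{Rotation curves of low surface brightness galaxies}

Consider a thin exponential disk of mass $M_B$ and scale length $R_d$, and take the baryons themselves as the tracer, $w=\rho/M_B$. If $\Delta u_j=s_j\,\delta(z)$, and the $s_j$ are axisymmetric with two-dimensional Fourier transforms $\hat s_j(k)$, then
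\be
(u_1,u_2)=\frac1{4\pi}\int_0^\infty\hat s_1\hat s_2\,dk .
\ee
On such sources $D+3$ acts as $-k\partial_k$. In units $R_d=1$, Eqs.~(\ref{psi}) and (\ref{Dchi}) give the sources of $\Phi_N$, $\psi_w$ and $\chi$ as
\begin{align}
\hat s_N&=4\pi GM_B\,(1+k^2)^{-3/2},\nonumber\\
\hat s_\psi&=3k^2(1+k^2)^{-5/2},\\
\hat s_\chi&=4\pi GM_B\,15k^2(1+k^2)^{-7/2}.\nonumber
\end{align}
We need $\int_0^\infty k^2(1+k^2)^{-4}dk=\pi/32$ and the integrals $I_n=\int_0^\infty k^4(1+k^2)^{-n}dk$, with values
\be
I_5=\frac{3\pi}{256},\qquad I_6=\frac{3\pi}{512},\qquad I_7=\frac{7\pi}{2048}.
\ee
It follows that
\begin{align}
\langle v_N^2\rangle_w&=(\Phi_N,\psi_w)=\frac{3\pi}{32}\frac{GM_B}{R_d},\nonumber\\
(\chi,\psi_w)&=45I_6\frac{GM_B}{R_d}=\frac{45}{16}\langle v_N^2\rangle_w,\label{prods}\\
\|\chi\|\,\|\psi_w\|&=45\sqrt{I_5I_7}\,\frac{GM_B}{R_d}=\sqrt{\frac76}\,(\chi,\psi_w).\nonumber
\end{align}

The upper bound in Eq.~(\ref{main1}) becomes
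\be\label{ratio}
\frac{\langle v^2\rangle_w}{\langle v_N^2\rangle_w}\le1+\frac{15}{32}\Big(\sqrt{\frac76}+\epsilon\Big)\phi_m .
\ee
On the ghost-free branch the right-hand side is $1+0.9751\,\phi_m$. \emph{The ratio is therefore less than $1.98$ for every ghost-free $f(\R)$}, even if Solar System constraints are ignored. If $\phi_m\lesssim10^{-4}$, as the Cassini measurement \cite{Cassini} requires of a light unscreened field, the excess is at most of order $10^{-4}$. On the ghost branch the bound is $1+0.0376\,\phi_m$. For the value $6\times10^{-4}$ used in Ref.~\cite{source}, it allows an excess of at most $2.3\times10^{-5}$.

For an extended gas tracer with an exponential profile of scale length $b$, the norm $\|\psi_w\|$ is multiplied by $\sqrt{R_d/b}$. On both branches we then have
\be
\big|\langle v^2\rangle_w-\langle v_N^2\rangle_w\big|\le0.30\,\phi_m\frac{GM_B}{\sqrt{R_d\,b}} .
\ee

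Observed rotation curves follow, with small scatter, the relation \cite{RAR}
\be
\frac{v_{tg}^2}{v_N^2}=\frac1{1-e^{-\sqrt{g_N/g_\dagger}}},\quad g_\dagger=1.2\times10^{-10}\,{\rm m\,s^{-2}},
\ee
where $g_N$ is the Newtonian acceleration of the baryons. This ratio exceeds $3.6$ for $g_N\le0.1g_\dagger$, and exceeds $10$ for $g_N\le0.01g_\dagger$. An exponential disk has $g_N<0.29\,GM_B/R_d^2$ at all radii. An LSB disk with $M_B=10^9M_\odot$ and $R_d=2$~kpc, for example, thus has $g_N<0.1g_\dagger$ everywhere. The required excess is then more than $2.6$ times the largest one allowed by Eq.~(\ref{ratio}) in the ghost-free theory. A localized static field that supplied it would be unstable at the rate (\ref{rate}).

\subsection{Velocity dispersions}

Consider next a Plummer sphere with projected half-light radius $b$, in which mass follows light. In units $b=1$ we have $\Phi_N=-GM_B(1+r^2)^{-1/2}$ and $4\pi GM_B\psi_w=(D+1)\Phi_N$, so that
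\be
\psi_w'=\frac{3r}{4\pi(1+r^2)^{5/2}},\qquad \chi'=\frac{15GM_Br^3}{(1+r^2)^{7/2}} .
\ee
The substitution $k=1/r$ turns the scalar products into those of Eq.~(\ref{prods}), with $b$ in place of $R_d$. Equation (\ref{ratio}) therefore holds unchanged.

In a spherical system, the mean square line-of-sight velocity over the whole galaxy is one third of $\langle v^2\rangle_w$, whatever the orbital anisotropy. Every ghost-free model thus predicts
\be
\langle v_{\rm los}^2\rangle<1.98\,\frac{\pi GM_B}{32\,b}.
\ee
An isolated system of this kind whose virial mass is twice its baryonic mass or more cannot be explained by a stable static scalar field.

\subsection{Deflection of the electromagnetic radiation}

Light rays are the same for $g_{\mu\nu}$ and $\tilde g_{\mu\nu}$, so they feel only the stress-energy of the scalar field \cite{BS}. In the thin lens approximation, the lensing surface density is given by $8\pi G\Sigma_L=\int\tilde R_{\mu\nu}k^\mu k^\nu dz$, where $z$ now runs along the line of sight and $k^\mu=(1,0,0,1)$. The potential drops out of this contraction of Eq.~(\ref{Ein}), which leaves
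\be
\Sigma_L=\Sigma_B+\frac{\epsilon}{4\pi G}\int(\partial_z\sigma)^2dz ,
\ee
where $\Sigma_B$ is the projected baryon density. Equation (\ref{Kbound}) now gives
\be
\int|\Sigma_L-\Sigma_B|\,d^2x\le\frac{\beta\|\chi\|^2}{4\pi G}.
\ee

For the exponential disk $\|\chi\|^2=900\pi I_7G^2M_B^2/R_d$. At any inclination and within any aperture, the lensing and baryonic masses therefore differ by at most
\be
0.81\,\phi_m\frac{GM_B}{c^2R_d}\,M_B .
\ee
For a galaxy like the Milky Way this is about $10^{-6}\phi_mM_B$. The observed lensing masses of isolated galaxies are many times $M_B$ \cite{Mistele}.

%-----------------------------------------------------------------------
\section{Discussions and final remarks}\label{sec:end}
%-----------------------------------------------------------------------

The static field equations of hybrid metric-Palatini gravity are very permissive. As Appendix~\ref{app:opt} shows, one can prescribe a monotonic scalar profile around a spherical galaxy and read off a potential that supports it. A successful fit to a rotation curve therefore says little until the stability of the profile has been examined.

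Stability removes most of this freedom. A static scalar field tends to contract or expand, and only its coupling to the baryons can hold it in place. The strength of this pinning does not depend on the potential. As a result, the fifth force obeys Eq.~(\ref{ball}), the self-gravity of the field is post-Newtonian, and the outer rotation curve declines almost as fast as a Keplerian one. The explanation of the rotation curves proposed in Ref.~\cite{source} cannot be recovered by passing to a nonlinear potential or to a disk geometry.

These conclusions have a definite scope. The inequalities are exact consequences of Eqs.~(\ref{KG}), (\ref{Poisson}), (\ref{weak}) and (\ref{Q}), which describe an isolated galaxy with a smooth baryon density at leading order in the weak field expansion. They constrain averages of the rotation curve, and do not exclude narrow features in it. We have not shown that the number $1.98$ is the best possible. Finally, the field must be static. A scalar that oscillates coherently about a minimum of $U$ can form a halo \cite{Hui}, but it then acts as a form of dark matter, with an abundance set by initial conditions.

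Within this scope, Eq.~(\ref{main1}) tests all functions $f(\R)$ at once. It can be applied to an individual galaxy by computing $\chi$ from the observed stars and gas, without solving the scalar field equation.

\appendix

%-----------------------------------------------------------------------
\section{Optimality of the bounds}\label{app:opt}
%-----------------------------------------------------------------------

Let $\rho$ be spherical, with $\rho'<0$ for $0<r<R_B$ and $\rho''(0)<0$. We work near a value $\sigma_0>0$, where $\epsilon a_\sigma>0$ on both branches. Any radial profile with $\sigma'>0$ for $r>0$ solves Eq.~(\ref{KG}) for the potential defined by
\be\label{recon}
U_\sigma(\sigma(r))=\Delta\sigma-4\pi G\epsilon\,a_\sigma\rho .
\ee
Differentiating this relation, we find
\be\label{mrec}
m^2\sigma'=(\Delta\sigma)'+4\pi G\epsilon\,a_\sigma|\rho'| .
\ee
Optimality is meant within the class of actions (\ref{action}). We do not require the Legendre transform $f$ of the resulting potential to be single-valued.

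\emph{The decay exponent.} Let $s=\sqrt2-1/2$. Take a smooth radial function $h$ with $h''(0)>0$, with $h'>0$ for $r>0$, and with $h=-(R_B/r)^{s}$ for $r\ge R_B/2$. Set $\sigma=\sigma_0+\delta\,h$ with $\delta>0$. The potential (\ref{recon}) is smooth at the central value of the field, and $U_\sigma\propto(\sigma_0-\sigma)^{1+2/s}$ near $\sigma_0$, so it extends to a $C^2$ function. Equation (\ref{mrec}) gives
\be
\Big(m^2+\frac1{4r^2}\Big)h'=\Big[(\Delta h)'+\frac{h'}{4r^2}\Big]+\frac{4\pi G\epsilon a_\sigma|\rho'|}{\delta}.
\ee
The square bracket vanishes for $r\ge R_B/2$, because $(s-1)(s+2)=-1/4$. For $r\le R_B/2$ it is bounded below by $-C_1r$, while $|\rho'|\ge C_2r$, with positive constants $C_1$ and $C_2$. For small $\delta$ we thus have $m^2\ge-1/4r^2$ everywhere, and Hardy's inequality $\int|\nabla\zeta|^2\ge\int\zeta^2/4r^2$ shows that the solution is stable. Since $Da\propto r^{-s}$ at large $r$, the exponent in Eq.~(\ref{decay}) cannot be improved.

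\emph{The fifth force bound.} Let $\sigma$ be the regular radial solution of
\be
\Delta\sigma=-2\pi G\epsilon\,a_\sigma D\rho,\qquad\sigma(0)=\sigma_0 .
\ee
It is increasing, so Eq.~(\ref{recon}) applies. The potential is smooth except at the central value of the field, where it is only $C^1$. There $m^2\simeq20/r^2$, a locally integrable singularity that does not affect Eq.~(\ref{master}).

By Eq.~(\ref{Lxi}), the function $\xi=r\sigma'$, which is positive for $r>0$, satisfies $\Lop\xi=0$. Hence $Q[\zeta]=\int\xi^2|\nabla(\zeta/\xi)|^2\ge0$ for $\zeta$ supported away from the origin, and $Q\ge0$ for all $\zeta$ by approximation. Because $\xi\propto1/r$ outside the galaxy, $Q[\eta\xi]\to0$ as $\eta\to1$. Equation (\ref{master}) then gives the equality $K=\epsilon(a,\chi)$.

At leading order in the weak field expansion, $a_\sigma^2=\beta$ is constant across this solution, and
\be
a=\frac{\epsilon\beta}{2}(2-D)\Phi_N+\text{const}
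\ee
saturates Eq.~(\ref{ball}). Outside the galaxy its force is $3/2$ times that of a massless linear field. Stable nonlinear solutions can therefore exceed the linear result (\ref{Yuk}), and our bounds could not have been inferred from it.

%-----------------------------------------------------------------------
\section{Extension to other scalar-tensor theories}\label{app:gen}
%-----------------------------------------------------------------------

The form of $a(\sigma)$ entered Sections~\ref{sec:stab}--\ref{sec:tests} only through $\beta$. All the bounds therefore hold for any theory of the form (\ref{EF}) with a smooth coupling function, with $\phi_m$ replaced by $3\beta$. Metric $f(R)$ gravity has $\epsilon=1$ and $\beta=1/3$, so it also obeys the bound $1.98$. For a general canonical scalar, such as the symmetron, a ratio of $3.6$ in Eq.~(\ref{ratio}) requires $\beta>0.88$, whatever the potential.

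The generalized hybrid theory $f(R,\R)$ has the action (\ref{action}) with $1+\phi$ replaced by an independent field $F=f_R+f_\R$, with $\phi=f_\R$, and with a potential $V(F,\phi)$ \cite{TB,RLO}. The absence of ghosts requires $F>0$ and $\phi<0$ \cite{MPB}. In the Einstein frame the two scalars $\sigma^A$ have the kinetic term $-2\gamma_{AB}\tilde\nabla\sigma^A\cdot\tilde\nabla\sigma^B$, where
\be
\gamma=\frac34\Big(\frac{dF^2}{F^2}+\frac{d\phi^2}{|\phi|F}\Big),\qquad a=-\frac12\ln F+\text{const}.
\ee
Thus $\gamma^{AB}\partial_Aa\,\partial_Ba=1/3$ identically.

We now contract field indices with $\gamma$ and read $\Delta\sigma$ as the covariant Laplacian of the map $\sigma$. The operator $\Lop$ is again minus a covariant Laplacian plus a symmetric matrix, so Eq.~(\ref{cut}) holds, and so does Eq.~(\ref{Poh}). The rescaled map $\sigma_\lambda(\bm x)=\sigma(\lambda\bm x)$ satisfies
\be
\lambda^{-2}\Delta\sigma_\lambda={\rm grad}\,U+4\pi G\rho(\lambda\bm x)\,{\rm grad}\,a ,
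\ee
and the covariant derivative of this equation at $\lambda=1$ is Eq.~(\ref{Lxi}). The force balance (\ref{bal}) is also unchanged. Only Section~\ref{sec:finite} relied on there being a single field. Consequently, the bounds of Sections~\ref{sec:main} and \ref{sec:tests} hold, with $\epsilon=1$ and $\phi_m$ replaced by $1$, for every stable static configuration of finite gradient energy in ghost-free $f(R,\R)$ gravity.

\begin{thebibliography}{99}

\bibitem{BT} J. Binney and S. Tremaine, \emph{Galactic Dynamics}, 2nd ed. (Princeton University Press, 2008).

\bibitem{RAR} S. S. McGaugh, F. Lelli and J. M. Schombert, Phys. Rev. Lett. \textbf{117}, 201101 (2016).

\bibitem{Mistele} T. Mistele, S. McGaugh, F. Lelli, J. Schombert and P. Li, Astrophys. J. Lett. \textbf{969}, L3 (2024).

\bibitem{Harko} T. Harko, T. S. Koivisto, F. S. N. Lobo and G. J. Olmo, Phys. Rev. D \textbf{85}, 084016 (2012).

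\bibitem{source} S. Capozziello, T. Harko, T. S. Koivisto, F. S. N. Lobo and G. J. Olmo, \emph{Galactic rotation curves in hybrid metric-Palatini gravity}, arXiv:1307.0752.

\bibitem{virial} S. Capozziello, T. Harko, T. S. Koivisto, F. S. N. Lobo and G. J. Olmo, arXiv:1212.5817.

\bibitem{Borka} V. Borka Jovanovi\'c \emph{et al.}, \emph{Possible effects of hybrid gravity on stellar kinematics in elliptical galaxies}, arXiv:2105.03357.

\bibitem{reviews} S. Capozziello \emph{et al.}, Universe \textbf{1}, 199 (2015); T. Harko and F. S. N. Lobo, arXiv:2007.15345.

\bibitem{TB} N. Tamanini and C. G. B\"ohmer, Phys. Rev. D \textbf{87}, 084031 (2013).

\bibitem{RLO} J. L. Rosa, F. S. N. Lobo and G. J. Olmo, arXiv:2104.10890.

\bibitem{MPB} G. Melgarejo and S. E. Perez Bergliaffa, arXiv:2605.22801.

\bibitem{Matos} T. Matos, F. S. Guzm\'an and D. N\'u\~nez, Phys. Rev. D \textbf{62}, 061301 (2000).

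\bibitem{BCM} C. Burrage, E. J. Copeland and P. Millington, arXiv:1610.07529.

\bibitem{Derrick} G. H. Derrick, J. Math. Phys. \textbf{5}, 1252 (1964).

\bibitem{Carloni} S. Carloni and J. L. Rosa, arXiv:1906.00702.

\bibitem{DG} A. Diez-Tejedor and A. X. Gonzalez-Morales, \emph{No-go theorem for static scalar field dark matter halos with no Noether charges}, arXiv:1306.4400.

\bibitem{WHK} J. Wang, L. Hui and J. Khoury, Phys. Rev. Lett. \textbf{109}, 241301 (2012).

\bibitem{BS} J. D. Bekenstein and R. H. Sanders, Astrophys. J. \textbf{429}, 480 (1994).

\bibitem{BCKM} C. Burrage, E. J. Copeland, C. K\"ading and P. Millington, arXiv:1811.12301.

\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton and J. Serra, Acta Math. \textbf{224}, 187 (2020).

\bibitem{Cabre} X. Cabr\'e, \emph{A new proof of the boundedness results for stable solutions to semilinear elliptic equations}, arXiv:1907.05253.

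\bibitem{SZ} P. Sternberg and K. Zumbrun, Arch. Ration. Mech. Anal. \textbf{141}, 375 (1998).

\bibitem{Hu} Y. Hu, arXiv:2612.03210.

\bibitem{Villegas} S. Villegas, \emph{Dichotomy of stable radial solutions of $-\Delta u=f(u)$ outside a ball}, arXiv:1404.1722.

\bibitem{Bronnikov} K. A. Bronnikov, S. V. Bolokhov and M. V. Skvortsova, Gravit. Cosmol. \textbf{26}, 212 (2020).

\bibitem{Cassini} B. Bertotti, L. Iess and P. Tortora, Nature \textbf{425}, 374 (2003).

\bibitem{Hui} L. Hui, J. P. Ostriker, S. Tremaine and E. Witten, Phys. Rev. D \textbf{95}, 043541 (2017).

\end{thebibliography}

\end{document}
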